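\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof}.\ }
\def\qed{\hfill$\Box$\medskip}

\title{\small\bf APPROXIMATION RATIOS FOR SHORTEST EXPECTED\\
REMAINING PROCESSING TIME QUEUES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an M/G/1 queue whose server knows the service time distribution but
not the individual service times. We prove that the mean response time under
the Shortest Expected Remaining Processing Time (SERPT) policy is at most
$2.09$ times the optimum, uniformly in the load and the distribution. This
settles the open question of whether SERPT has a finite approximation ratio.
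The same bound holds for the monotonic variant of SERPT, for which the best
known constant was $5$. We also construct heavily loaded queues in which both
policies are worse than the optimum by a factor exceeding $2.07$. So both
ratios are determined to within one percent, and neither is equal to $2$.
\end{abstract}

\section{Introduction}

A server that cannot see residual service times may rank its jobs by the
conditional means of those times. This is the Shortest Expected Remaining
Processing Time (SERPT) policy. To describe it, let $S$ be a generic service
time, call the service that a job has already received its {\em age}, and set
$$
m(a)=\E[S-a\mid S>a].
$$
Under SERPT, the server works preemptively on a job whose age $a$ has the
smallest value of $m(a)$, and ties go to the earliest arrival. Monotonic SERPT
(M-SERPT) is the same rule with $m(a)$ replaced by
$M(a)=\max_{0\le b\le a}m(b)$.

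The motivation for SERPT is Schrage's theorem \cite{sch} that, when service
times are known, the Shortest Remaining Processing Time (SRPT) policy
minimizes the queue length. When only their distribution is known and arrivals
are Poisson, the mean queue length is minimized not by SERPT but by the
Gittins policy \cite{aar09,ggw,sh21}, whose priorities are found by solving an
optimal stopping problem at each age.

The first general analysis of SERPT is due to Scully, Harchol-Balter, and
Scheller-Wolf \cite{soap}. Their formula allows the two policies to be
compared numerically for a given distribution, and on the strength of such
comparisons Scully and Harchol-Balter \cite{real} recommend SERPT as a
substitute for the Gittins policy. The {\em approximation ratio} of a policy
is the supremum, over loads and distributions, of its mean response time
divided by the optimal one. Whether SERPT has a finite approximation ratio is
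stated as an open problem in \cite{simple}.

M-SERPT was introduced in \cite{simple} as a more tractable alternative. It is
shown there that its approximation ratio lies between $2$ and $5$, with better
upper bounds at lower loads (for example, $3$ for loads up to $8/9$), and the
closing of this gap is left open. For a class of fixed distributions with
finite variance, the factor $2$ is known to suffice for M-SERPT in the heavy
traffic limit \cite{sgh21}. Later work on unknown service times has considered
other kinds of information, such as samples from the distribution \cite{ggo}
or sparse predictions \cite{llsw}. We know of no earlier bound on the
approximation ratio of SERPT, and of no improvement of the interval $[2,5]$
for M-SERPT.

Here we solve the first problem and reduce the gap in the second to less than
$0.02$.

\begin{theorem}\label{thm:intro}
The approximation ratios of SERPT and M-SERPT in the M/G/1 queue both lie in
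the interval $(2.07,\,2.09]$.
\end{theorem}
This is a consequence of Theorem \ref{thm:main} and Little's law.

Our approach has a parallel in the analysis of SRPT by Gromoll, Kruk, and Puha
\cite{gkp}. They observe that if residual service times are at most $x^*$,
then the queue length and workload of any policy satisfy
\begin{equation}\label{eq:gkp}
Q(t)\ge W(t)/x^*.
\end{equation}
They then show that SRPT attains this bound in heavy traffic, because the work
below any priority level is driven by a truncated load and drains at the rate
of the capacity that this load leaves unused. Thus a lower bound for all
policies and an upper bound for one policy are both read off from workloads.

For unknown service times, \eqref{eq:gkp} becomes
$\E Q(t)\ge\E W(t)/\sup_a m(a)$. This alone cannot give a result that is
uniform in the distribution, since jobs of many different sizes may contribute
comparably to the queue. We make a similar comparison at every truncation level
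and integrate over the levels. For the lower bound, the tool for doing so is
the work integral identity of Scully, Grosof, and Harchol-Balter \cite{sgh20}
(see also \cite{thesis}, and \cite{bbp} for SRPT). For SERPT we derive an
upper bound of the same form (Lemma \ref{lem:U}). Both bounds are functionals
of one planar curve, which plots the rate of jobs that outlive a truncation
level against the unused capacity at that level.

The convex hull of this curve divides the ages into blocks. These are
essentially the Gittins valleys of \cite{simple} (see also \cite{aar11}), and
the idea of comparing policies one valley at a time comes from that paper. Our
main step is to separate each bound into terms that involve one block and
terms that involve two. The terms that involve two blocks compare with a
factor of exactly $2$. What remains is an elementary inequality for a single
block. That inequality is false with the constant $2$, and repeating a block
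for which it fails on many scales gives the lower bound in Theorem
\ref{thm:intro}.

Section \ref{sec:model} describes the model, Section \ref{sec:main} contains
the assumptions and the full statement of the result, and Section \ref{sec:pf}
contains the proofs.

\subsection{Notation}

We write $a\wedge b$ for the minimum of $a$ and $b$, $a^+$ for the positive
part of $a$, and $1_B$ for the indicator of $B$. Logarithms are natural, and
empty sums are zero. If $f$ is monotone and right continuous, then $f(r-)$ is
its left limit at $r$ and $df$ is its Lebesgue--Stieltjes measure.

\section{Stochastic Model for an SERPT Queue}\label{sec:model}

The model is specified by its primitives and a scheduling policy. We also
introduce the load functions in terms of which all estimates are expressed.

\paragraph{Stochastic primitives.}
The queue is empty at time zero. Jobs arrive according to a Poisson process of
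rate $\lambda>0$. Their service times $S_1,S_2,\dots$ are independent copies
of a strictly positive random variable $S$ with law $\nu$, and are independent
of the arrival times. Let $s^*\le\infty$ be the supremum of the support of
$\nu$, and let $\rho=\lambda\E S$ and $\eps=1-\rho$.

\paragraph{Admissible policies.}
The age $a_i(t)$ of job $i$ is zero until the job arrives and is nondecreasing
in $t$. The sum of all ages is Lipschitz with constant one. Job $i$ departs
when its age reaches $S_i$, and its age is constant afterward. A policy is
{\em admissible} if its decisions depend only on the arrivals, ages, and
departures observed so far, and possibly on independent randomization. We use
two consequences of this. First, future arrivals and their service times are
independent of the past and of the service times of earlier jobs. Second,
given the observations, the service time of a job that is present with age $a$
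has the law of $S$ conditioned on $S>a$. If $Q(t)$ is the number of jobs
present at time $t$ under the policy $\pi$, let
$$
N^\pi=\limsup_{T\to\infty}\frac1T\int_0^T\E Q(t)\,dt
\qquad\hbox{and}\qquad N^*=\inf_\pi N^\pi,
$$
where the infimum is over all admissible policies.

\paragraph{Load functions.}
For $a\in[0,\infty]$, define
$$
y(a)=\lambda\P(S>a),\qquad x(a)=\int_a^\infty y(b)\,db,\qquad
z(a)=\eps+x(a).
$$
Then $z(a)=1-\lambda\E[S\wedge a]$ is the capacity left unused by the load
truncated at $a$. On $[0,s^*)$ we have $m=x/y$. Hence $m$ and $M$ are right
continuous and upper semicontinuous.

\paragraph{Rank policies.}
A {\em rank function} is a right continuous, upper semicontinuous function
$R:[0,s^*)\to(0,\infty)$. Its policy serves a job whose age has the least
rank, with ties broken in order of arrival. As usual, tied jobs whose ranks
are increasing share the server; see \cite[Appendix B]{soap} for the
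construction. We write $N^R$ for the resulting mean queue length. By Little's
law, it is $\lambda$ times the steady state mean response time. SERPT and
M-SERPT correspond to $R=m$ and $R=M$.

\section{Approximation Theorem}\label{sec:main}

We assume that
\begin{equation}\label{eq:stable}
\rho<1.
\end{equation}
Whenever we speak of the policy of a rank function $R$, we also assume the
technical conditions under which it is defined in \cite[Appendix B]{soap},
namely that
\begin{equation}\label{eq:regular}
R\ \hbox{is piecewise monotone and piecewise differentiable}.
\end{equation}
Condition \eqref{eq:regular} enters the proofs only through Proposition
\ref{prop:soap}. The law $\nu$ may have atoms, unbounded support, and infinite
variance.

\begin{theorem}\label{thm:main}
{\rm (i)} Let $R\in\{m,M\}$. Under \eqref{eq:stable} and \eqref{eq:regular},
$$
N^R\le 2.09\,N^*.
$$
{\rm (ii)} For every constant
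$$
c<2+\frac{\log 7-69/56}{327/28-\log 7}=2.0733\ldots,
$$
there are a rate $\lambda$ and a law $\nu$ with bounded support, satisfying
\eqref{eq:stable} and \eqref{eq:regular}, for which $N^m>cN^*$ and
$N^M>cN^*$.
\end{theorem}

The mechanism behind (ii) is the following. At a certain age, almost all
surviving jobs are about to finish, but a very small fraction are so long that
$m$ rises. SERPT postpones all the survivors, although a negligible amount of
service would dispose of most of them. When the shorter jobs nearly fill the
server, this roughly doubles the queue. The postponed jobs have themselves
held the server for longer than a typical job, so they wait behind a larger
than typical backlog, and this takes the factor above $2$.

The theorem does not identify the exact approximation ratios, and we do not
know whether the two are equal.

\section{Proofs}\label{sec:pf}

Assumption \eqref{eq:stable} is in force throughout. In Section
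\ref{sec:load}, we recall a known response time formula, bound $N^R$ from
above and $N^*$ from below in terms of the load functions, and reduce the
problem to finitely supported laws. The two bounds are compared in Section
\ref{sec:blocks}. Theorem \ref{thm:main} is proved in Section \ref{sec:final}.

\subsection{Bounds in Terms of Truncated Loads}\label{sec:load}

For a rank function $R$, a level $r>0$, and an age $a<s^*$, let
\begin{equation}\label{eq:c}
c_r(a)=\inf\{b\in[a,s^*):R(b)>r\},
\end{equation}
where the infimum of the empty set is $s^*$. Let
$$
\xi(r)=x(c_r(0)),\qquad \zeta(r)=z(c_r(0)),\qquad
A(r)=\int_0^{s^*}\big(x(a)-x(c_r(a))\big)\,da,
$$
and let $\bar R(a,s)=\sup_{a\le b<s}R(b)$. The functions $\xi$ and $\zeta$ are
nonincreasing and right continuous. By upper semicontinuity, $\zeta(r-)$ is
the value of $z$ at the first age with rank at least $r$ (or at $s^*$, if
there is none). The following is \cite[Theorem 5.5]{soap} for a single class
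of jobs.

\begin{proposition}\label{prop:soap}
Assume \eqref{eq:regular}. The steady state mean response time of a job with
service time $s$ is at most
\begin{equation}\label{eq:soap}
\frac{A(r)}{\zeta(r-)\zeta(r)}+\int_0^s\frac{da}{\zeta(\bar R(a,s)-)},
\qquad\hbox{where }r=\bar R(0,s).
\end{equation}
Equality holds if the supremum $\bar R(0,s)$ is attained. Otherwise, the exact
value is obtained by computing $A(r)$ and $\zeta(r)$ with $R(b)\ge r$ in place
of $R(b)>r$ in \eqref{eq:c}.
\end{proposition}

In \cite{soap}, the numerator is written as $\lambda/2$ times the sum of the
second moments of the service that a job receives in the maximal intervals of
ages with rank at most $r$. This equals $A(r)$ because, for $b<b'$,
\begin{equation}\label{eq:second}
\frac\lambda2\,\E\big[((S\wedge b'-b)^+)^2\big]
=\int_b^{b'}\big(x(a)-x(b')\big)\,da .
\end{equation}

Now let $R\in\{m,M\}$. If $r\ge R(a)$ or $a=0$, then $c_r(a)$ is unchanged
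when $R$ is replaced by $m$ in \eqref{eq:c}. For $0\le x'\le x$ and $x''\ge0$,
let
$$
\Psi(x,x',x'')=\frac{x}{\eps+x''}+\frac{(x-x')\,x''}{(\eps+x'')^2}.
$$
This function is nonincreasing in $x'$. It is also nonincreasing in $x''$,
since its derivative in $x''$ is
$[(x-x')(\eps-x'')-x(\eps+x'')]/(\eps+x'')^3\le0$. Define
\begin{equation}\label{eq:u}
u(a)=\frac{y(a)-x(a)/R(a)}{\eps+R(a)y(a)}
+\int_{R(a)}^\infty\Psi\big(x(a),x(c_r(a)),\xi(r)\big)\frac{dr}{r^2},
\end{equation}
and let $U(S)=\int_0^{s^*}u(a)\,da$. The first term of \eqref{eq:u} is zero if
$R=m$ and nonnegative if $R=M$.

\begin{lemma}\label{lem:U}
If $R\in\{m,M\}$ satisfies \eqref{eq:regular}, then $N^R\le U(S)$.
\end{lemma}

\pf For $a<s\le s^*$, we have $\bar R(a,s)>r$ if and only if $s>c_r(a)$. In
particular, the measure $\mu=\lambda\P(\bar R(0,S)\in\cdot\,)$ satisfies
$\mu((r,\infty))=y(c_r(0))$. Integrate \eqref{eq:soap} against
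$\lambda\nu(ds)$, writing
$$
\frac1{\zeta(\bar R(a,s)-)}=\frac1{\zeta(R(a)-)}
+\int_{[R(a),\bar R(a,s))}d(1/\zeta).
$$
By Tonelli's theorem the result is $\int_0^{s^*}k(a)\,da$, where
\begin{equation}\label{eq:k}
\begin{aligned}
k(a)={}&\frac{y(a)}{\zeta(R(a)-)}
+\int_{[R(a),\infty)}y(c_r(a))\,d(1/\zeta)(r)\\
&+\int_{[R(a),\infty)}\frac{x(a)-x(c_r(a))}{\zeta(r-)\zeta(r)}\,\mu(dr).
\end{aligned}
\end{equation}
So it suffices to show that $k\le u$.

Let $r\ge R(a)$ or $a=0$. Then either $c_r(a)=s^*$ or, by right continuity,
$m(c_r(a))\ge r$. In both cases,
\begin{equation}\label{eq:count}
y(c_r(a))\le x(c_r(a))/r .
\end{equation}
Taking $a=0$ shows that the tails of $\mu$ are bounded by those of
$$
\tilde\mu(dr)=-d\big(\xi(r)/r\big)=-\frac{d\zeta(r)}r+\frac{\xi(r)}{r^2}\,dr .
$$
The last integrand in \eqref{eq:k} is nonnegative and nondecreasing in $r$, so
replacing $\mu$ by $\tilde\mu$ cannot decrease that integral. Apply
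\eqref{eq:count} to the other integral, and use
$d(1/\zeta)(r)=-d\zeta(r)/(\zeta(r-)\zeta(r))$. The terms containing
$x(c_r(a))\,d(1/\zeta)(r)$ cancel, leaving
\begin{align*}
k(a)\le{}&\frac{y(a)}{\zeta(R(a)-)}
+x(a)\int_{[R(a),\infty)}\frac{d(1/\zeta)(r)}r\\
&+\int_{R(a)}^\infty\frac{(x(a)-x(c_r(a)))\,\xi(r)}{\zeta(r)^2}\frac{dr}{r^2}.
\end{align*}
For any $r_0>0$,
$$
\int_{[r_0,\infty)}\frac{d(1/\zeta)(r)}r
=\int_{r_0}^\infty\frac{dr}{r^2\zeta(r)}-\frac1{r_0\,\zeta(r_0-)}.
$$
Hence $k(a)$ is bounded by the right side of \eqref{eq:u} with the first
denominator replaced by $\zeta(R(a)-)$. Finally, let $b\le a$ be the first age
with $m(b)\ge R(a)$. Then
$\zeta(R(a)-)=\eps+m(b)y(b)\ge\eps+R(a)y(a)$. \qed

The definition of $U$ does not require \eqref{eq:regular}, and it makes sense
for a service time with an atom at zero. For $\tau\in\{2^{-l}:l\ge1\}$, let
$S_\tau$ be the minimum of $1/\tau$ and the largest multiple of $\tau$ that is
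strictly less than $S$. This variable takes finitely many values, and it has
positive mean for small $\tau$. A subscript $\tau$ marks quantities computed
from $S_\tau$, with the same $\lambda$.

\begin{lemma}\label{lem:round}
For either choice of $R$, $U(S)\le\liminf_{\tau\to0}U(S_\tau)$.
\end{lemma}

\pf Since $S_\tau\le S$ and $S_\tau\to S$, we have $x_\tau\to x$ uniformly,
$\eps_\tau\to\eps$, and $s^*_\tau\to s^*$. For $b<s^*_\tau$, let $b'$ be the
least multiple of $\tau$ that exceeds $b$. Then $y_\tau(b)=y(b')$ and
$x_\tau(b)\le\tau y(b')+x(b')$, and so
\begin{equation}\label{eq:mtau}
m_\tau(b)\le\tau+m(b').
\end{equation}
Fix $a<s^*$. By right continuity, $y_\tau(a)\to y(a)$ and $m_\tau(a)\to m(a)$.
Pointwise convergence gives $\liminf M_\tau(a)\ge M(a)$, and \eqref{eq:mtau}
gives $M_\tau(a)\le\tau+M(a+\tau)$. Thus $M_\tau(a)\to M(a)$.

Compute \eqref{eq:c} with $m$ and $m_\tau$. By \eqref{eq:mtau},
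$$
c_{r,\tau}(a)\ge\big(c_{r-\tau}(a)-\tau\big)\wedge s^*_\tau .
$$
Since $c_r(a)$ is monotone in $r$, it follows that
$\liminf c_{r,\tau}(a)\ge c_r(a)$ for all but countably many $r$, and the same
holds at age zero. The function $\Psi$ is jointly continuous in $\eps$ and its
arguments, and is nonincreasing in its last two arguments. So Fatou's lemma in
$r$ gives $\liminf u_\tau(a)\ge u(a)$, and Fatou's lemma in $a$ completes the
proof. \qed

We turn to the lower bound. Let $\tilde S$ be a Borel function of $S$ that
takes finitely many values, with $0\le\tilde S\le S$ and $\E\tilde S>0$.
{\em From here to the end of Section \ref{sec:blocks}, the symbols $x$, $y$,
$z$, $\eps$, $s^*$, $m$, $M$, and $u$ refer to $\tilde S$.} For $a\le s^*$ and
$\sigma\ge0$, let
$$
v_a(\sigma)=\min_{a\le b\le s^*}\big\{y(b)+\sigma\,(z(a)-z(b))\big\},
$$
and let $d_\sigma(a)$ be the largest minimizer. For $a>s^*$, set
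$d_\sigma(a)=a$. For $\sigma>0$, the expression in braces is right continuous
in $b$ and strictly increasing between atoms of $\tilde S$. So $d_\sigma(a)$
is either $a$ or an atom. Hence $v_a$ is concave and piecewise linear, with
$v_a(0)=0$, $v_a(\sigma)=y(a)$ for large $\sigma$, and
$v_a'(\sigma)=z(a)-z(d_\sigma(a))$ except at finitely many points. In
particular,
\begin{equation}\label{eq:wine}
\int_0^\infty\big(z(a)-z(d_\sigma(a))\big)\,d\sigma=y(a).
\end{equation}
This is the identity of \cite{sgh20} in the present setting. Define
$$
L(\tilde S)=\int_0^{s^*}\ell(a)\,da,\qquad
\ell(a)=\int_0^\infty\frac{z(a)-z(d_\sigma(a))}{z(d_\sigma(0))}\,d\sigma .
$$
The next lemma is a version of the argument for the optimality of the Gittins
policy in \cite{sh21}. We give a proof because we need it for the rounded
variable $\tilde S$.

\begin{lemma}\label{lem:L}
Every admissible policy $\pi$ for the queue with service time $S$ satisfies
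$N^\pi\ge L(\tilde S)$.
\end{lemma}

\pf We may assume that $N^\pi<\infty$. Then there are times $T_l\to\infty$
along which $\E Q(T_l)$ is bounded. For $\sigma>0$, define the truncated
workload
$$
W_\sigma(t)=\sum_i\big(\tilde S_i\wedge d_\sigma(a_i(t))-a_i(t)\big)^+,
$$
where the sum is over the jobs present at time $t$. Given the observations, a
job of age $a$ contributes
$(z(a)-z(d_\sigma(a)))/(\lambda\P(S>a))$ in expectation. Since
$y(a)\le\lambda\P(S>a)$, \eqref{eq:wine} implies the following analog of
\eqref{eq:gkp}:
\begin{equation}\label{eq:QW}
\E Q(t)\ge\int_0^\infty\E W_\sigma(t)\,d\sigma .
\end{equation}

Fix $\sigma$. The set $\{a:d_\sigma(a)>a\}$ is a finite union of disjoint
intervals $[b,b')$, on each of which $d_\sigma=b'$. The process $W_\sigma$
jumps upward by $(\tilde S_i\wedge b'-b)^+$ when job $i$ first has age $b$,
which is on arrival if $b=0$. Otherwise it decreases continuously at rate at
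most one. The jump at an arrival has mean $(1-z(d_\sigma(0)))/\lambda$. Half
the sum of the squared jumps caused by one job is at most $(s^*)^2/2$, and by
\eqref{eq:second} its mean is $A_\sigma/\lambda$, where
$$
A_\sigma=\int_0^{s^*}\big(z(a)-z(d_\sigma(a))\big)\,da .
$$

Let $K>s^*$ and $f(w)=\int_0^w(w'\wedge K)\,dw'$. By convexity, a jump of size
$\Delta$ increases $f(W_\sigma)$ by at least $f(\Delta)=\Delta^2/2$. At
arrivals we use instead
$$
f(w+\Delta)-f(w)\ge f'(w)\Delta+\frac{\Delta^2}2
-\frac{(s^*)^2}2\,1_{\{w>K-s^*\}} .
$$
A job that has departed has caused all of its jumps. So, compensating the
Poisson arrivals,
\begin{align*}
\E f(W_\sigma(T))\ge{}&TA_\sigma-\frac{(s^*)^2}2\,\E Q(T)
-z(d_\sigma(0))\int_0^T\E f'(W_\sigma(t))\,dt\\
&-\frac{\lambda(s^*)^2}2\int_0^T\P(W_\sigma(t)>K-s^*)\,dt .
\end{align*}
Now $f'(w)\le w$ and $f(W_\sigma(T))\le Ks^*Q(T)$. By Markov's inequality,
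$$
\Big(z(d_\sigma(0))+\frac{\lambda(s^*)^2}{2(K-s^*)}\Big)
\int_0^T\E W_\sigma(t)\,dt\ge TA_\sigma-2Ks^*\,\E Q(T).
$$
Take $T=T_l$, let $l\to\infty$, and then let $K\to\infty$. This gives
$$
\liminf_{l\to\infty}\frac1{T_l}\int_0^{T_l}\E W_\sigma(t)\,dt
\ge\frac{A_\sigma}{z(d_\sigma(0))}.
$$
The times $T_l$ do not depend on $\sigma$, so the result follows from
\eqref{eq:QW} and Fatou's lemma. \qed

\subsection{Comparison of the Bounds}\label{sec:blocks}

The lower convex envelope of the set $\{(z(a),y(a)):0\le a\le s^*\}$ is a
polygonal line from $(1,y(0))$ to $(\eps,0)$. Let $0=b_0<\dots<b_n=s^*$ be the
ages at its vertices. We call $I_j=[b_{j-1},b_j)$ the $j$th {\em block}, and
write $x_j,y_j,z_j$ for the values of $x,y,z$ at $b_j$. For $1\le j\le n$, let
\begin{gather*}
p_j=\frac{y_{j-1}-y_j}{z_{j-1}-z_j},\qquad
D_j=\frac1{z_j}-\frac1{z_{j-1}},\qquad
q_j=p_jD_j=\frac{y_{j-1}-y_j}{z_{j-1}z_j},\\
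\delta_j=\frac{z_j}{z_{j-1}},\qquad B_j=\int_{I_j}z(a)\,da .
\end{gather*}
Then $p_1>\dots>p_n>0$, and
\begin{equation}\label{eq:hull}
y(a)\ge y_j+p_j(z(a)-z_j),\qquad 0\le a\le s^*,
\end{equation}
with equality at $b_{j-1}$ and $b_j$. Let $\sigma_j=y_j/x_j$ for $j<n$ and
$\sigma_n=0$. Taking $a=s^*$ in \eqref{eq:hull} shows that
\begin{equation}\label{eq:slopes}
p_j\ge\sigma_{j-1}\ge y_{j-1}/z_{j-1}\qquad\hbox{and}\qquad
p_j\ge\sigma_j\ge y_j/z_j .
\end{equation}
Substituting the second pair of inequalities in \eqref{eq:hull} gives
\begin{equation}\label{eq:record}
y(a)/x(a)\ge\sigma_j\qquad\hbox{and}\qquad y(a)/z(a)\ge y_j/z_j,
\qquad\hbox{for }a<b_j
\end{equation}
(compare \cite[Lemma 5.3]{simple}). For $a\in I_j$, define
\begin{equation}\label{eq:g}
g(a)=\frac{y(a)-y_j}{z_{j-1}}+q_j(z(a)-z_j)
=\frac{y(a)-y_{j-1}}{z_{j-1}}+q_jz(a).
\end{equation}

\begin{lemma}\label{lem:lower}
$\displaystyle L(\tilde S)\ge\int_0^{s^*}g(a)\,da
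+\sum_{i<j}\Big(1-\frac{\delta_j}2\Big)q_jB_i$.
\end{lemma}

\pf Set $p_0=\infty$ and $p_{n+1}=0$. By \eqref{eq:hull}, $d_\sigma(0)=b_i$
for $\sigma\in(p_{i+1},p_i)$. So
$1/z(d_\sigma(0))=1+\sum_{i=1}^nD_i1_{\{\sigma<p_i\}}$ for almost every
$\sigma$, and
$$
\ell(a)=y(a)+\sum_{i=1}^nD_i\,v_a(p_i).
$$
Let $a\in I_j$. For $i\ge j$, \eqref{eq:hull} gives
$v_a(p_i)=y_i+p_i(z(a)-z_i)$. As $y_i-p_iz_i=y_{i-1}-p_iz_{i-1}$, this implies
$$
D_i\,v_a(p_i)=q_iz(a)+\frac{y_i}{z_i}-\frac{y_{i-1}}{z_{i-1}} .
$$
Summing, and using $y_n=0$ and $1+\sum_{i<j}D_i=1/z_{j-1}$, we obtain
\begin{equation}\label{eq:ell}
\ell(a)=g(a)+z(a)\sum_{i>j}q_i-\sum_{i<j}D_i\big(y(a)-v_a(p_i)\big).
\end{equation}

Let $i<j$. Since $p_i>p_j$, the minimum defining $v_a(p_i)$ is attained at
some $b\le b_j$. Therefore
\begin{align*}
y(a)-v_a(p_i)
&=\lambda\E\big[1_{\{a<\tilde S\le b\}}-p_i(\tilde S\wedge b-a)^+\big]\\
&\le\lambda\E\big[(1-p_i(\tilde S-a))^+\,1_{\{a<\tilde S\le b_j\}}\big],
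\end{align*}
and the integral of this over $a\in I_j$ is at most $(y_{j-1}-y_j)/(2p_i)$.
Since $dz=-y\,da$, we have $B_i\ge(z_{i-1}^2-z_i^2)/(2y_{i-1})$. Together with
\eqref{eq:slopes}, this gives
$$
\frac{D_i}{2p_i}\le\frac{z_{i-1}-z_i}{2z_iy_{i-1}}
\le\frac{B_i}{z_i(z_{i-1}+z_i)}\le\frac{B_i}{2z_{j-1}^2}.
$$
So the $i$th term of the last sum in \eqref{eq:ell} has integral over $I_j$ at
most $(y_{j-1}-y_j)B_i/(2z_{j-1}^2)=\delta_jq_jB_i/2$. Now integrate
\eqref{eq:ell} over $I_j$ and sum over $j$. \qed

To work in the {\em units of block $j$} means to divide $x$, $z$, and $\eps$
by $z_{j-1}$, and $y$ by $y_{j-1}$. All of our expressions are homogeneous
under this change. The function $\Psi$ is unchanged; $\sigma_i$, $1/R$, $u$,
and $g$ are divided by $y_{j-1}/z_{j-1}$; and $q_i$ is divided by
$y_{j-1}/z_{j-1}^2$. In these units, write $\delta$ for $z_j$ and $\eta$ for
$y_j$, and omit the argument $a\in I_j$. Then $\delta=\delta_j$,
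$q_j=(1-\eta)/\delta$, $\sigma_{j-1}=1/(1-\eps)$, and, by \eqref{eq:record},
\begin{equation}\label{eq:range}
0<\eps\le\delta<z\le1,\qquad 0<y\le1,\qquad
0\le\eta\le\delta\,(y\wedge z)/z .
\end{equation}
Moreover,
\begin{equation}\label{eq:gunit}
g=y+\frac{z-\delta}\delta-\frac{\eta z}\delta .
\end{equation}
Define a function $h$ on $I_j$, which changes units in the same way as $g$, by
\begin{equation}\label{eq:h}
h=\frac{(2z-\delta)(y\wedge z)}{\delta z}+(y-z)^+\omega
-\frac{\eta z}{\delta^2},\qquad
\omega=\begin{cases}2-\delta/z,&\hbox{if }R=m,\\ 1/y,&\hbox{if }R=M.\end{cases}
\end{equation}

\begin{lemma}\label{lem:upper}
$\displaystyle U(\tilde S)\le\int_0^{s^*}h(a)\,da
+\sum_{i<j}(2-\delta_j)\,q_jB_i$.
\end{lemma}

\pf Fix $a\in I_j$ and write $x,y,z,M$ for the values at $a$. It suffices to
show that
\begin{equation}\label{eq:goal}
u(a)\le h(a)+z\sum_{i>j}(2-\delta_i)q_i .
\end{equation}
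After the substitution $\sigma=1/r$, the integral in \eqref{eq:u} is
$\int_0^{1/R(a)}\Psi\,d\sigma$. By \eqref{eq:record},
$1/R(a)\ge\sigma_j$ and $\sigma_0\ge\dots\ge\sigma_n=0$. If $i\ge j$ and
$\sigma>\sigma_i$, then $c_r(a)$ and $c_r(0)$ are at most $b_i$, so the
integrand is at most
$$
\Phi_i=\Psi(x,x_i,x_i)=\frac z{z_i}-1+\frac{zx_i}{z_i^2}.
$$
If $\sigma>\sigma_{j-1}$, then also $c_r(0)\le b_{j-1}$, and the integrand is
at most $\Phi'=\Psi(x,x_j,x_{j-1})\le\Phi_j$.

First consider $\sigma<\sigma_j$. This range contributes at most
\begin{equation}\label{eq:tail}
\sum_{i>j}(\sigma_{i-1}-\sigma_i)\Phi_i
=\sigma_j\Big(\frac z{z_j}-1\Big)
+z\sum_{i>j}\Big[\sigma_{i-1}\Big(D_i+\frac{x_i}{z_i^2}\Big)
-\frac{y_i}{z_i^2}\Big],
\end{equation}
where we used $\sigma_ix_i=y_i$ and telescoped. In the units of block $i$,
with $w=(\delta-\eps)/(1-\eps)\le\delta$, the $i$th bracket equals
$$
\frac{1-w}\delta+\frac w{\delta^2}-\frac\eta{\delta^2}
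\le\frac{2-\delta}\delta-\frac\eta{\delta^2}
\le(2-\delta)\frac{1-\eta}\delta=(2-\delta)q_i .
$$
The first term on the right of \eqref{eq:tail} equals
$\sigma_j\Phi_j-zy_j/z_j^2$. Adding the remaining parts of \eqref{eq:u} gives
$$
u(a)\le\Lambda-\frac{zy_j}{z_j^2}+z\sum_{i>j}(2-\delta_i)q_i,
$$
where
$$
\Lambda=\begin{cases}
\big(\frac yx\wedge\sigma_{j-1}\big)\Phi_j
+\big(\frac yx-\sigma_{j-1}\big)^+\Phi',&\hbox{if }R=m,\\[1ex]
\frac1M\Phi_j+\big(\frac yx-\frac1M\big)\frac x{\eps+My},&\hbox{if }R=M.
\end{cases}
$$

It remains to bound $\Lambda$ by the sum of the first two terms of $h$. We use
the units of block $j$, in which $x=z-\eps$,
$$
\Phi_j=\frac x\delta+\frac{(z-\delta)(\delta-\eps)}{\delta^2},
\qquad\hbox{and}\qquad\Phi'=x+(z-\delta)(1-\eps).
$$
Since $\eps+My\ge z\ge\delta$, both $\Phi'$ and $x/(\eps+My)$ are at most
$\Phi_j$. Using $(\delta-\eps)/(z-\eps)\le\delta/z$, we get for either policy
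$$
\Lambda\le\frac yx\,\Phi_j\le\frac y\delta+\frac{y(z-\delta)}{\delta z}
=\frac{(2z-\delta)y}{\delta z}.
$$
This is the required bound if $y\le z$.

Now let $y>z$, so that $y/x\ge1/(1-\eps)$. Put $e=\eps/(1-\eps)$, and note
that $x/(1-\eps)=z-e(1-z)$. If $R=m$, then
$\Lambda=(y/x)\Phi'+(\Phi_j-\Phi')/(1-\eps)$. Since $y/z\le1/\delta$ and
$(z-\delta)/(z-\eps)\le(1-\delta)/(1-\eps)$,
$$
\frac yx\,\Phi'
=y\Big(2-\frac\delta z\Big)+\frac{\eps y(z-\delta)(1-z)}{z(z-\eps)}
\le y\Big(2-\frac\delta z\Big)+\Big(\frac1\delta-1\Big)e(1-z).
$$
Also, since $(\delta-\eps)/(1-\eps)\le\delta$,
$$
\frac{\Phi_j-\Phi'}{1-\eps}
\le\Big(\frac1\delta-1\Big)\big(z-e(1-z)\big)
+\Big(\frac1\delta-1\Big)(z-\delta).
$$
The two right sides add up to $(2z-\delta)/\delta+(y-z)(2-\delta/z)$, as
required. If $R=M$, then $M\ge m(b_{j-1})=1-\eps$, and so $\eps+My\ge y$.
Since $x/y\le x/\delta\le\Phi_j$,
$$
\Lambda\le1+\frac{\Phi_j-x/y}{1-\eps}
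\le1+z\Big(\frac1\delta-\frac1y\Big)+\frac{z-\delta}\delta
=\frac{2z-\delta}\delta+\frac{y-z}y .
$$
This proves \eqref{eq:goal}. \qed

The double sum in Lemma \ref{lem:upper} is exactly twice the one in Lemma
\ref{lem:lower}. So only the single block terms remain to be compared. From
now on, $\gamma=0.09$ and $C=2+\gamma$.

\begin{lemma}\label{lem:block}
For each $j$ and either choice of $R$,
$\int_{I_j}h(a)\,da\le C\int_{I_j}g(a)\,da$.
\end{lemma}

\pf Use the units of block $j$. Since $da=-dz/y$, the claim is that
$\int_\delta^1(h-Cg)\,dz/y\le0$, where $y$ is regarded as a function of $z$.
By \eqref{eq:gunit} and \eqref{eq:h}, $h-Cg$ is affine in $\eta$ with slope
$z(C\delta-1)/\delta^2$.

Suppose first that $C\delta\ge1$. Then we may replace $\eta$ by its upper
bound in \eqref{eq:range}, which gives
$$
h-Cg\le\Big(\frac{y\wedge z}z-C\Big)\frac{z-\delta}\delta
+(y-z)^+(\omega-C).
$$
This is nonpositive, because $\omega\le\max\{2,1/\delta\}\le C$ when $y>z$.

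Suppose now that $C\delta<1$. Then we may replace $\eta$ by zero. Let
$$
\beta(z)=\frac{1+\gamma}z-\frac\gamma\delta .
$$
For $y\ge z$, put $t=1-z/y\in[0,1-z]$. Then
$$
\frac{h-Cg}y=\beta(z)-C+t\,(\omega-\beta(z)),
$$
where $\omega=2-\delta/z$ if $R=m$ and $\omega=(1-t)/z$ if $R=M$. For
$y\le z$, the quantity $(h-Cg)/y$ is nondecreasing in $y$, so it is at most
its value at $t=0$. Hence it suffices to prove that
\begin{equation}\label{eq:J}
J(\delta)=\int_\delta^1\max_{0\le t\le1-z}
\big\{\beta(z)-C+t\,(\omega-\beta(z))\big\}\,dz\le0,
\qquad 0<\delta<1/C .
\end{equation}
Numerical values below are rounded to the digits shown.

{\em The case $R=m$.} Let $\alpha_1=1+\gamma+\delta$ and
$\alpha_2=2\delta+\gamma$. The expression in braces is affine in $t$. Its
values at $t=0$ and $t=1-z$ are
$$
\frac{\alpha_1-\alpha_2z/\delta}z-\gamma-\frac\delta z
\qquad\hbox{and}\qquad
\alpha_1-\frac{\alpha_2z}\delta-\gamma-\frac\delta z .
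$$
The first is the maximum to the left of the point
$\delta\alpha_1/\alpha_2\in(\delta,1)$, and the second to the right.
Integration gives $J=J_1-J_2$, where
$$
J_1=\alpha_1\log\frac{\alpha_1}{\alpha_2}+\delta\log\delta
-(1+\gamma)(1-\delta),\qquad
J_2=\frac{(1-\delta)^2(\delta+\gamma)^2}{2\delta\alpha_2}.
$$
Both functions are convex on $(0,1)$, since $\alpha_2\ge2\delta$ and
$$
J_1''=\frac{C^2}{\alpha_1\alpha_2^2}+\frac1\delta,\qquad
J_2''=\frac\gamma{\delta^3}+\frac12-\frac{C^2\gamma}{2\alpha_2^3}.
$$
These formulas also give
$$
\delta^3J''\le\frac{C^2\delta^3}{\alpha_2^2}+\delta^2
+\frac{C^2\gamma\delta^3}{2\alpha_2^3}-\gamma .
$$
The right side increases with $\delta$ and equals $-0.020$ at $\delta=0.1$. So
$J$ is concave on $(0,0.1]$. Since
$$
J(0.07)=-0.0105,\qquad J(0.075)=-0.0091,\qquad J(0.08)=-0.0107,
$$
concavity implies that $J<-0.007$ on $(0,0.1]$. Next,
$$
J_1(0.1)=0.469,\qquad J_1(0.25)=-0.065,\qquad J_1(0.5)=-0.291.
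$$
We have $J_2(1/8)=0.4164$ and $J_2'(1/8)=-2.859$, so the tangent to $J_2$ at
$1/8$ takes the values $0.488$ at $0.1$ and $0.059$ at $0.25$. By convexity,
this tangent lies above $J_1$ and below $J_2$ on $[0.1,0.25]$. On
$[0.25,0.5]$, convexity gives $J_1<0\le J_2$. This proves \eqref{eq:J}.

{\em The case $R=M$.} Let $\kappa=\gamma/\delta>0.18$ and
$\bar\kappa=\kappa\wedge2$. For $0\le t\le1-z$,
$$
t\,(\omega-\beta(z))\le t\Big(\kappa-\frac tz\Big)
\le\frac{\bar\kappa^2z}4+(\kappa-\bar\kappa)(1-z).
$$
Integrate the last expression over $[0,1]$, and $\beta-C$ over $[\delta,1]$.
This gives $J(\delta)\le F(\kappa)$, where
$$
F(\kappa)=(1+\gamma)\log\frac\kappa\gamma+\frac{C\gamma}\kappa-\kappa-2
+\frac{\bar\kappa^2}8+\frac{\kappa-\bar\kappa}2 .
$$
We have $F'(\kappa)=1.09/\kappa-0.1881/\kappa^2-1+\bar\kappa/4$. This is
negative at $2$ and decreasing on $[2,\infty)$. For $\kappa\le2$,
$$
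4\kappa^2F'(\kappa)=\kappa^3-4\kappa^2+4.36\,\kappa-0.7524 .
$$
The signs of this cubic at $0.18$, $1$, $1.7$, $1.8$, $2$, $3$ are
$-,+,+,-,-,+$, which locates all three of its roots. So the maximum of $F$ on
$[0.18,\infty)$ is attained at $0.18$ or in $[1.7,1.8]$. Now
$F(0.18)=-0.375$, $F(1.7)=-0.025$, and $F'<0.1$ on $[1.7,1.8]$. Hence $F<0$,
and \eqref{eq:J} follows. \qed

\subsection{Proof of the Main Theorem}\label{sec:final}

\noindent{\bf Proof of Theorem \ref{thm:main}(i)}. Let $\tilde S=S_\tau$. By
Lemmas \ref{lem:upper}, \ref{lem:block}, \ref{lem:lower}, and \ref{lem:L}, in
that order,
$$
U(S_\tau)\le C\int g(a)\,da
+2\sum_{i<j}\Big(1-\frac{\delta_j}2\Big)q_jB_i
\le C\,L(S_\tau)\le CN^* .
$$
Letting $\tau\to0$ and applying Lemmas \ref{lem:U} and \ref{lem:round} gives
$N^R\le CN^*$. \qed

\noindent{\bf Proof of Theorem \ref{thm:main}(ii)}. Let $\delta=1/14$,
$n\ge2$, and $\theta\in(0,\delta)$. Let $\Gamma$ be the polygonal path in the
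$(X,Y)$ plane with successive vertices
$$
(1,1),\qquad(\tfrac12,1),\qquad(\tfrac12,\tfrac12),\qquad
(\delta+\theta,\delta+\theta),\qquad(\delta,\theta\delta).
$$
Call its last segment {\em steep}. For $j=1,\dots,n$, take the image of
$\Gamma$ under $(X,Y)\mapsto(\delta^{j-1}X,(\theta\delta)^{j-1}Y)$. These
copies join into a path from $(1,1)$ to $(\delta^n,(\theta\delta)^n)$.
Continue it horizontally to $(0,(\theta\delta)^n)$, and then vertically to the
origin. Let $\nu$ be the law for which $(\E(S-a)^+,\P(S>a))$ traces this path,
the age being determined by $da=-dX/Y$. Thus horizontal segments carry no
mass, vertical segments are atoms, and on any other segment the hazard rate is
constant and equal to the slope. The law $\nu$ has mean one and bounded
support. Take $\lambda=1/(1+\delta^n)$, so that $\eps=\lambda\delta^n$.

Let $b_0=0$, let $b_j$ be the age at the end of the $j$th copy, and let
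$b_{n+1}=s^*$. Define $I_j$, $y_j$, $z_j$, $q_j$, and $g$ from these ages by
the formulas of Section \ref{sec:blocks}. Set $r_j=\theta^{1-j}$ and
$e_j=\delta^{n+1-j}$. For $j\le n$, an age in $I_j$ corresponds to a point
$(X,Y)\in\Gamma$, and
$$
z=\lambda\delta^{j-1}(X+e_j),\qquad y=\lambda\delta^{j-1}Y/r_j,\qquad
m=r_jX/Y,\qquad da=-r_j\,dX/Y .
$$
So on $I_j$, the function $m$ decreases from $r_j$ to $r_j/2$, jumps back to
$r_j$, stays constant, and then increases strictly and continuously to
$r_{j+1}$ along the steep segment. It decreases on $I_{n+1}$. In particular,
$m$ and $M$ satisfy \eqref{eq:regular}, and $M$ is continuous.

We first let $\theta\to0$ with $n$ fixed. The integral of $|dX|/Y$ over the
steep segment is $O(\theta\log(1/\theta))$. Off this segment, $Y=1$ for
$X>1/2$ and $Y=X$ for $X<1/2$. With $Y$ denoting this function on
$[\delta,1]$, define, for $e\ge0$,
\begin{align*}
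G(e)&=\int_\delta^1\Big[\frac Y{1+e}
+\frac{X-\delta}{(1+e)(\delta+e)}\Big]\frac{dX}Y,\\
H(e)&=\int_\delta^1\Big[\frac{Y-X}{1+e}+\frac X{\delta+e}
+\frac{(X-\delta)\delta}{(\delta+e)^2}\Big]\frac{dX}Y .
\end{align*}

To bound $N^*$, use the policy whose rank equals $j$ on $I_j$. By Proposition
\ref{prop:soap}, a job with service time $s\in(b_{j-1},b_j]$ has mean response
time
$$
\frac1{z_{j-1}z_j}\int_0^{b_j}(z(a)-z_j)\,da+\frac s{z_{j-1}} .
$$
Integrating against $\lambda\nu(ds)$ gives
$$
N^*\le\sum_{j=1}^{n+1}
\Big(\int_{I_j}g(a)\,da+q_j\int_0^{b_{j-1}}z(a)\,da\Big).
$$
Since $q_j=O(\theta^{j-1})$ and $b_{j-1}=O(\theta^{2-j})$, the second term in
each summand is $O(\theta)$. By \eqref{eq:g}, the first term tends to $G(e_j)$
if $j\le n$, and equals $3/4$ if $j=n+1$. Hence
\begin{equation}\label{eq:exG}
\limsup_{\theta\to0}N^*\le\frac34+\sum_{j=1}^nG(e_j).
\end{equation}

Now let $R\in\{m,M\}$. For $\nu$-almost every $s$, either the supremum
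$\bar R(0,s)$ is attained, or $s$ is interior to a steep segment and
$r=\bar R(0,s)$ is not among the finitely many values $r_j$ and $r_j/2$. In
the second case, the strict and weak inequalities in \eqref{eq:c} give the
same $A(r)$ and $\zeta(r)$. So \eqref{eq:soap} is exact for $\nu$-almost every
$s$, and $N^R=\int_0^{s^*}k(a)\,da$ with $k\ge0$ given by \eqref{eq:k}.

Let $2\le j\le n$, and let $a\in I_j$ precede the steep segment. Then
$M(a)=r_j$. For $r\ge r_j$ we have $c_r(a)=c_r(0)$. Since $M$ is continuous,
$y(c_r(0))=\xi(r)/r$ for all $r\ge r_1$, and so $\mu=\tilde\mu$ on
$[r_j,\infty)$. Restrict both integrals in \eqref{eq:k} to $[r_j,\infty)$. On
this range, the computation in the proof of Lemma \ref{lem:U} holds with
equality. Dropping the part of the resulting integral above $r_{j+1}$ gives
$$
k(a)\ge\frac{y(a)}{\zeta(R(a)-)}-\frac{x(a)}{r_j\,\zeta(r_j-)}
+\int_{r_j}^{r_{j+1}}\Psi\big(x(a),\xi(r),\xi(r)\big)\frac{dr}{r^2}.
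$$
Since $r_{j-1}<R(a)\le r_j$, both $\zeta(R(a)-)$ and $\zeta(r_j-)$ are values
of $z$ on the steep segment of copy $j-1$. So each equals
$\lambda\delta^{j-1}(1+e_j+O(\theta))$. For $r\in[r_j,r_{j+1})$, the age
$c_r(0)$ is on the steep segment of copy $j$, so
$\xi(r)=\lambda\delta^{j-1}(\delta+O(\theta))$. Thus $r_jk(a)$ is at least the
bracket in $H(e_j)$, up to an error that is $O(\theta)$ uniformly in $a$.
Therefore
\begin{equation}\label{eq:exH}
\liminf_{\theta\to0}N^R\ge\sum_{j=2}^nH(e_j).
\end{equation}

The functions $G$ and $H$ are continuous at zero, and
$\{e_1,\dots,e_n\}=\{\delta,\dots,\delta^n\}$. So as $n\to\infty$, the ratio
of the right sides of \eqref{eq:exH} and \eqref{eq:exG} tends to $H(0)/G(0)$.
Finally,
\begin{align*}
G(0)&=1-\delta+\frac1\delta\int_\delta^1\frac{X-\delta}Y\,dX
=\frac{327}{28}-\log7,\\
H(0)-2G(0)&=\int_\delta^1\Big(\frac{1-X}Y-1\Big)dX=\log7-\frac{69}{56}.
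\end{align*}
Choosing $n$ large and then $\theta$ small gives $N^R>cN^*$ for both policies.
\qed

\end{document}
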